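# Sharp semiclassical propagation of coherent states on metric graphs with arbitrary vertex conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cacciapuoti, Fermi and Posilicano approximated the evolution of a coherent state on a Kirchhoff star graph by a branching classical dynamics, away from the collision time. We extend the approximation through collisions, to every locally finite metric graph with edge lengths bounded below, and to all self-adjoint vertex conditions, which may depend on $\hbar$. If the packet starts on a lead of a finite graph, the error is $O(\hbar^{1/4})$ uniformly for all real times, however strongly the graph traps. The same bound holds for the wave and scattering operators. The exponent $1/4$ is optimal for the dynamics and the scattering operator. On star graphs we compute the leading term of the error. This gives the exact rates $\hbar^{3/2}$ and $\hbar^{7/2}$ for $\delta$ and $\delta'$ interactions.

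## 1. Introduction

### Previous results

Consider a Gaussian of width $\sigma_0\sqrt\hbar$, at distance $q$ from the vertex of a Kirchhoff star graph. Cacciapuoti, Fermi and Posilicano [1] approximate its evolution with $L^2$ error at most

$$
C_0e^{-c_0q^2/\hbar\sigma_0^2}+2C_0e^{-c_0q_t^2/\hbar|\sigma_t|^2}+\sqrt2\,e^{-q^2/4\hbar\sigma_0^2}. \tag{1.1}
$$

Here $|q_t|$ is the classical distance to the vertex at time $t$, and $\sigma_t=\sigma_0+it/(2m\sigma_0)$. The first term bounds the distance from the initial state to the truncated Gaussian. The second is of order one near the collision. They also obtain exponentially accurate approximations of the wave operators, and an exact identity for the scattering operator.

For a $\delta$ or $\delta'$ interaction on the line, the same authors [2, 3] obtain errors $O(\hbar^{3/2-\eta})$ and $O(\hbar^{7/2-\eta})$ for every small $\eta>0$, again away from the collision time.

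For finite Kirchhoff graphs with smooth edge potentials, Chernyshev and Shafarevich [4, 5] give an expansion in Gaussian packets with error $O(\hbar^{1/2})$, on time intervals independent of $\hbar$. For scale-invariant vertex conditions, the heat kernel has an exact expansion over paths [6, 7]. These are the best results on the problem that I know of.

### What is new

- **Theorem 1** gives an estimate for general graphs and vertex conditions, with no collision term. It is effective for $|t|\ll\hbar^{-1/2}$ in all cases, and for $|t|\ll\hbar^{-3/2}$ on a finite graph with fixed conditions.
- **Theorem 2** gives an estimate uniform in $t\in\mathbb R$ for packets starting on a lead, with no assumption on resonances. It also covers the wave and scattering operators.
- **Theorem 3** shows that the time scale in Theorem 1 and the exponent in Theorem 2 are optimal, and computes the leading error on stars.
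- **Corollary 4** removes the collision term from (1.1). It also removes both the collision window and the loss $\eta$ from [2, 3].

Edge potentials are not treated here.

Directed bonds and first-order operators on them are standard [8, 9]. The exact case, Theorem 1(a), is a real-time version of the method of images in [6, 7]. The main work concerns energy-dependent vertex scattering. For it we construct an approximate intertwining operator and combine it with the trace-class method of Rosenblum, Kato and Pearson [11–13].

## 2. Setting and results

### The quantum dynamics

Let $\Gamma$ be a connected, locally finite metric graph. Its edges are compact intervals or half-lines, the latter called *leads*. Assume that the infimum $\ell$ of the edge lengths is positive. Thus $\ell=\infty$ exactly when $\Gamma$ is a star of half-lines.

Near a vertex $v$ of degree $n_v$, write a function as $u_v(x)\in\mathbb C^{n_v}$, where $x$ is the distance from $v$. Every self-adjoint condition at $v$ has the form

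$$
\langle \nu_{v,j},u_v'(0)\rangle=\lambda_{v,j}\langle \nu_{v,j},u_v(0)\rangle,\qquad j=1,\dots,n_v. \tag{2.1}
$$

Here $(\nu_{v,j})_j$ is an orthonormal basis, $\lambda_{v,j}\in\mathbb R\cup\{\infty\}$, and $\lambda_{v,j}=\infty$ means $\langle\nu_{v,j},u_v(0)\rangle=0$ [10, Theorem 1.4.4].

Let $A=-d^2/dx^2$ on the functions in $\bigoplus_eH^2(e)$ satisfying (2.1), and let $H=\hbar^2A/2m$. The vertex scattering matrix is the unitary matrix defined by

$$
S_v(k)\nu_{v,j}=r_{\lambda_{v,j}}(k)\,\nu_{v,j},\qquad r_\lambda(k)=\frac{k-i\lambda}{k+i\lambda},\qquad r_0=1,\quad r_\infty=-1 .
$$

A vertex is *scale invariant* if all its $\lambda_{v,j}$ belong to $\{0,\infty\}$. Kirchhoff vertices are scale invariant. Let $N$ be the sum of the degrees of the vertices that are not scale invariant.

Fix a momentum $p>0$ and a width $\sigma_0>0$. Put

$$
k_0=\frac p\hbar,\qquad \mu=\frac1{2\sigma_0\sqrt\hbar},\qquad \tau=\frac{\hbar t}{2m},\qquad \rho=e^{-k_0^2/32\mu^2}=e^{-\sigma_0^2p^2/8\hbar},
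$$

so that $e^{-itH/\hbar}=e^{-i\tau A}$. The small parameter of the problem is

$$
\varepsilon=\beta\mu,\qquad\text{where}\quad \beta=\sup_v\|S_v'(k_0)\|=\sup_{v,j}\frac{2|\lambda_{v,j}|}{k_0^2+\lambda_{v,j}^2}\le\frac1{k_0}.
$$

Hence $\varepsilon\le\sqrt\hbar/(2\sigma_0p)$ for all vertex conditions, whatever their dependence on $\hbar$. On a finite graph with conditions independent of $\hbar$, we have $\varepsilon=O(\hbar^{3/2})$.

We assume

$$
1/\ell\le\mu\le k_0/4, \tag{2.2}
$$

which holds for small $\hbar$. In Theorems 1–3 and their proofs, the constants $C,c>0$ and those implicit in $O(\cdot)$ and $\asymp$ are **absolute**.

### The classical dynamics

Replace each edge by two oppositely directed *bonds*, and let $\mathcal K$ be the $L^2$ space on their disjoint union. Let $\Pi:\mathcal K\to L^2(\Gamma)$ add the values on the two bonds over each edge. Then $\|\Pi\|=\sqrt2$.

Near $v$, an element $F\in\mathcal K$ has components $F_v^{\rm in}(x),F_v^{\rm out}(x)\in\mathbb C^{n_v}$. Let $P$ be $-i$ times the derivative in the direction of the bond:

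$$
(PF)_v^{\rm out}=-i(F_v^{\rm out})',\qquad (PF)_v^{\rm in}=i(F_v^{\rm in})' .
$$

Its domain consists of the $F\in\bigoplus H^1$ with $F_v^{\rm out}(0)=S_v(k_0)F_v^{\rm in}(0)$ for all $v$.

Both $A$ and $P$ are self-adjoint. Indeed, since $\ell>0$, boundary values are square summable, and integration by parts gives symmetry. Testing against functions supported inside one edge or near one vertex shows that the adjoints have the same domains.

The group $T(s)=e^{-isP}$ is transport at unit speed, with splitting at the vertices according to $S_v(k_0)$.

### Coherent states

Let $\xi$ be an interior point of a bond. It specifies a position and a direction. A *trajectory* $\gamma$ from $\xi$ follows the bonds, either always forward or always backward. Let $s(\gamma)$ be its length, counted negatively in the backward case.

Each passage through a vertex $v$, from edge end $i$ to edge end $j$, contributes a factor $S_v(k_0)_{ji}$ in the forward case and $(S_v(k_0)^*)_{ji}$ in the backward case. Let $a(\gamma)$ be the product of these factors. For compactly supported $f\in L^2(\mathbb R)$, define $V_\xi f\in\mathcal K$ by the finite sum

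$$
(V_\xi f)(\zeta)=\sum_{\gamma:\,\xi\to\zeta}a(\gamma)\,f(s(\gamma)).
$$

Lemma 5 extends $V_\xi$ to Schwartz functions. Set

$$
g_\sigma(s)=\frac{1}{(2\pi\hbar)^{1/4}\sqrt\sigma}\exp\Big(-\frac{s^2}{4\hbar\sigma_0\sigma}+\frac{ips}\hbar\Big),\qquad \Psi_{\sigma,\xi}=\Pi V_\xi g_\sigma .
$$

Write $g=g_{\sigma_0}$ and $D=-i\,d/ds$. Then $|\hat g|^2$ is the normal density with mean $k_0$ and variance $\mu^2$. The free evolution of $g$ is

$$
g^t=e^{-i\tau D^2}g=e^{ip^2t/2m\hbar}\,g_{\sigma_t}(\cdot-pt/m).
$$

Our approximate solution and its error are

$$
u(t)=\Pi V_\xi g^t,\qquad \mathcal E(t)=\big\|e^{-itH/\hbar}\Psi_{\sigma_0,\xi}-u(t)\big\|_{L^2(\Gamma)} .
$$

Except at the discrete set of times when a trajectory ends exactly at a vertex,

$$
u(t)=e^{ip^2t/2m\hbar}\sum_{s(\gamma)=pt/m}a(\gamma)\,\Psi_{\sigma_t,\,\mathrm{end}(\gamma)} . \tag{2.3}
$$

On a Kirchhoff star, this is the approximation of [1] with one change: the Gaussians are continued through the vertex instead of being cut off there. Some such change is necessary when there are at least two edges. Just before the collision, the approximation of [1] is supported on one edge, while the true solution has mass of order one on the others.

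Initially the change is negligible. Let $\tilde\psi_\xi$ be the Gaussian $g$ centred at $\xi$ and truncated to its edge, and let $d$ be the distance from $\xi$ to the vertices. Then

$$
\|\Psi_{\sigma_0,\xi}-\tilde\psi_\xi\|\le Ce^{-d^2/4\hbar\sigma_0^2}. \tag{2.4}
$$

By unitarity, our estimates therefore apply to the initial states of [1], with an additional exponentially small error independent of time. Both (2.3) and (2.4) are proved in Section 3.

### Wave operators

Suppose $\Gamma$ has finitely many edges, including at least one lead. Let $A_0,P_0,T_0,V^0_\xi,\mathcal K_0$ be the objects above for the disjoint union of the leads, with Dirichlet conditions. Functions on the leads are extended by zero. Define

$$
\Omega^\pm=\operatorname*{s-lim}_{\tau\to\pm\infty}e^{i\tau A}e^{-i\tau A_0},\qquad \Omega^\pm_{\rm cl}=\operatorname*{s-lim}_{s\to\pm\infty}T(-s)T_0(s),
$$

and put $\mathsf S=(\Omega^+)^*\Omega^-$ and $\mathsf S_{\rm cl}=(\Omega_{\rm cl}^+)^*\Omega_{\rm cl}^-$. For $\xi$ on a lead, let $F^0=V^0_\xi g$. Thus $\Pi F^0$ is the coherent state of the reference dynamics.

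### Results

**Theorem 1 (general graphs).**

(a) If every vertex is scale invariant, then $e^{-i\tau A}\Pi=\Pi e^{-i\tau P^2}$ and $\mathcal E(t)=0$ for all $t$. This needs neither (2.2) nor $p\neq0$.

(b) For arbitrary vertex conditions and all $t\in\mathbb R$,

$$
\mathcal E(t)\le C\varepsilon\Big(1+\frac{p|t|}{m\ell}\Big)+C\rho .
$$

Put $\varepsilon_*=\varepsilon$ if $\ell=\infty$, and $\varepsilon_*=\sqrt{N\varepsilon}$ otherwise.

**Theorem 2 (all times, and scattering).** Suppose that $\xi$ lies on a lead and $N<\infty$. Then

$$
\sup_{t\in\mathbb R}\mathcal E(t)\le C(\varepsilon_*+\rho). \tag{2.5}
$$

If $\Gamma$ has finitely many edges, then also

$$
\|\Omega^\pm\Pi F^0-\Pi\Omega_{\rm cl}^\pm F^0\|\le C(\varepsilon_*+\rho),\qquad \|\mathsf S\Pi F^0-\Pi\mathsf S_{\rm cl}F^0\|\le C(\varepsilon_*+\rho). \tag{2.6}
$$

If $N=0$, the right-hand sides in (2.6) can be replaced by $2e^{-\sigma_0^2p^2/\hbar}$.

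**Theorem 3 (sharpness).**

(a) Let $\Gamma$ be a star with any vertex condition, and let $S$ be its scattering matrix. Let $\xi$ lie on the first lead, at distance $q$ from the vertex and directed towards it. With $\mathbf e_1=(1,0,\dots,0)$ and $R=\varepsilon\big(\mu/k_0+1/(\mu q)\big)+\rho$,

$$
\mathcal E(t)=|S'(k_0)\mathbf e_1|\;\|(D-k_0)g^t\|_{L^2(q,\infty)}+O(R),
$$

$$
\sup_t\mathcal E(t)=\mu\,|S'(k_0)\mathbf e_1|+O(R).
$$

(b) Let $\mu\ge2\pi$. Let $\Gamma=[0,1]$, with a Neumann condition at $0$ and any parameter $\lambda\in(0,\infty)$ at $1$. Then

$$
\mathcal E(t)\ge c\,\varepsilon\,\frac{p|t|}m-C(\varepsilon+\rho)\qquad\text{whenever}\quad\varepsilon\,\frac{p|t|}m\le c .
$$

(c) Let $\mu\ge2\pi$. Let $\Gamma$ be a lead attached to a unit interval, with any parameter $\lambda\in(0,\infty)$ at the free end, and let $\xi$ be incoming on the lead. There is a scale-invariant condition at the junction, depending on $\varepsilon$, for which

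$$
\min\Big\{\sup_t\mathcal E(t),\ \|\mathsf S\Pi F^0-\Pi\mathsf S_{\rm cl}F^0\|\Big\}\ge c\sqrt\varepsilon-C\rho .
$$

The choice $\lambda=k_0$ gives $\varepsilon=\sqrt\hbar/(2\sigma_0p)$. So the time scale $\hbar^{-1/2}$ and the rate $\hbar^{1/4}$ cannot be improved over the class of all vertex conditions. Taking $\lambda$ fixed in (b) shows that the time scale $\hbar^{-3/2}$ for fixed conditions is also optimal. For fixed conditions on a finite graph, Theorem 2 gives $O(\hbar^{3/4})$; we do not claim that this particular rate is optimal.

**Corollary 4.**

(i) On a Kirchhoff star, let $\Xi$ satisfy $\|\Xi-\tilde\psi_\xi\|\le C_0e^{-c_0q^2/\hbar\sigma_0^2}$, as in [1]. Then for every $t\in\mathbb R$,

$$
\|e^{-itH/\hbar}\Xi-u(t)\|=\|\Xi-\Psi_{\sigma_0,\xi}\|\le C_0e^{-c_0q^2/\hbar\sigma_0^2}+\tfrac1{\sqrt2}\,e^{-q^2/4\hbar\sigma_0^2}.
$$

(ii) Consider an incoming packet and a point interaction on the line of fixed strength $\alpha\ne0$, normalized as in [2, 3]. As $\hbar\to0$,

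$$
\sup_{t\in\mathbb R}\mathcal E(t)\sim\frac{\hbar^{3/2}}{\sqrt2\,m|\alpha|\sigma_0}\quad(\delta),\qquad\qquad \sup_{t\in\mathbb R}\mathcal E(t)\sim\frac{\hbar^{7/2}}{\sqrt2\,m|\alpha|p^2\sigma_0}\quad(\delta').
$$

## 3. Properties of the coherent states

Write $V=V_\xi$. Parametrize the bond through $\xi$ as $(-d_-,d_+)$, with $\xi$ at $0$.

**Lemma 5.** The map $V$ extends to all $f$ with $(1+|s|/\ell)f\in L^2$, and

$$
\|Vf\|\le C\|(1+|s|/\ell)f\|,\qquad T(s)Vf=V[f(\cdot-s)].
$$

For Schwartz functions $\varphi$ and $f$ we have $\varphi(P)Vf=V\varphi(D)f$. If $\xi$ lies on a lead, $V$ extends to an isometry of $L^2(\mathbb R)$ into $\mathcal K$.

*Proof.* Let $f\in C_c^\infty$. On each bond, $Vf$ is a finite combination of translates of $f$. On the initial bond, the forward and backward trajectories that meet no vertex together contribute $f$ itself.

At a vertex, the contribution of the forward trajectories satisfies $F^{\rm out}(0)=S_v(k_0)F^{\rm in}(0)$, by the definition of $a(\gamma)$. That of the backward trajectories satisfies $F^{\rm in}(0)=S_v(k_0)^*F^{\rm out}(0)$, which is the same condition. Hence $Vf\in\operatorname{dom}P$ and $PVf=VDf$.

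It follows that $T(-s)V[f(\cdot-s)]$ has zero derivative in $s$. This proves the translation identity, which extends to compactly supported $f\in L^2$ by approximation.

If $f$ is supported in $[-d_-,d_+]$, then $Vf$ is a copy of $f$ on the initial bond. By translation, $\|Vf\|=\|f\|$ whenever $f$ is supported in a bounded interval no longer than that bond. This proves the assertion about leads, and in particular covers $\ell=\infty$. For $\ell<\infty$, Cauchy–Schwarz gives

$$
\|Vf\|\le\sum_{n\in\mathbb Z}\|f\|_{L^2(n\ell,(n+1)\ell)}\le C\|(1+|s|/\ell)f\| .
$$

Finally, integrating the translation identity against the inverse Fourier transform of $\varphi$ gives $\varphi(P)Vf=V\varphi(D)f$. ∎

Let $\omega(k)=e^{-(k-k_0)^2/8\mu^2}$. Then $g=\omega(D)h$, where $\hat h=(2\pi\mu^2)^{-1/4}\omega$. The Gaussian $h$ has norm $2^{1/4}$ and width $O(1/\mu)$. So $\|Vh\|\le C$ by (2.2), and $Vg=\omega(P)Vh$. With $I=[k_0/2,3k_0/2]$, the spectral theorem gives

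$$
\|(P-k_0)^jVg\|\le C\mu^j\quad(j=0,1,2),\qquad \|1_{\mathbb R\setminus I}(P)Vg\|\le C\rho. \tag{3.1}
$$

Applying Lemma 5 to $\varphi(k)=e^{-i\tau k^2}\omega(k)$ gives, without using (2.2),

$$
u(t)=\Pi e^{-i\tau P^2}Vg. \tag{3.2}
$$

If $\xi$ lies on a lead, $V$ is an isometry intertwining $D$ and $P$. In that case the spectral measure of $Vg$ for $P$ is $|\hat g(k)|^2dk$.

*Proof of (2.3).* Suppose no trajectory of signed length $s$ ends at a vertex. For $f$ supported close enough to $0$, the definition gives

$$
V_\xi[f(\cdot-s)]=\sum_{s(\gamma)=s}a(\gamma)V_{\mathrm{end}(\gamma)}f .
$$

Both sides intertwine translations with $T$. By linearity and continuity, the identity therefore holds for all Schwartz $f$. Take $f=g_{\sigma_t}$ and $s=pt/m$. ∎

*Proof of (2.4).* The difference is $\Pi V(1_{\mathbb R\setminus(-d_-,d_+)}g)$. If $d_\pm<\infty$, then $|g(\pm(d_\pm+s))|\le e^{-\mu^2d_\pm^2}|g(s)|$ for $s\ge0$. Translate each tail to the origin and apply Lemma 5. ∎

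We will also use a standard property of free evolution. For $f\in L^2(\mathbb R)$ and $s_0\in\mathbb R$,

$$
\big\|1_{\{\pm(s-s_0)>0\}}e^{-i\tau D^2}f-e^{-i\tau D^2}1_{(0,\infty)}(D)f\big\|\to0\qquad(\tau\to\pm\infty). \tag{3.3}
$$

This follows by integration by parts when $\hat f\in C_c^\infty(\mathbb R\setminus\{0\})$, and in general by density.

## 4. The intertwining operator and the proof of Theorem 1

Write $F_\tau=e^{-i\tau P^2}F$. When checking (2.1) for a pair $(v,j)$, we abbreviate $\nu=\nu_{v,j}$, $\lambda=\lambda_{v,j}$, $r=r_\lambda$, and set $\Lambda(F)=\langle\nu,F_v^{\rm in}(0)\rangle$.

### Proof of Theorem 1(a)

Let $F\in\operatorname{dom}P^2$ and $\psi=\Pi F$. Then $r=\pm1$ is constant, and

$$
\langle\nu,\psi_v(0)\rangle=(1+r)\Lambda(F),\qquad \langle\nu,\psi_v'(0)\rangle=i(r-1)\Lambda(PF).
$$

The first expression vanishes if $\lambda=\infty$, and the second if $\lambda=0$. Thus $\Pi F\in\operatorname{dom}A$ and $A\Pi F=\Pi P^2F$. Consequently $e^{i\tau A}\Pi F_\tau$ is constant. Density and (3.2) finish the proof. ∎

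### The corrector

In general $\Pi F$ violates the vertex conditions. We repair this by modifying the outgoing waves near the vertices.

Let $\mathcal K_I=\operatorname{Ran}1_I(P)$ and $X=(P-k_0)|_{\mathcal K_I}$, so that $\|X\|\le k_0/2$. For $n\ge1$, the $n$-th Taylor coefficient of $r_\lambda$ at $k_0$ has modulus $2|\lambda|\,|k_0+i\lambda|^{-n-1}$. Therefore, for $k\in I$,

$$
S_v(k)S_v(k_0)^{-1}=1+\sum_{n\ge1}M_{v,n}(k-k_0)^n,\qquad \|M_{v,n}\|\le\beta k_0^{1-n}. \tag{4.1}
$$

Let $K\subset\Gamma$ be the union of the segments $0<x<\ell/2$ issuing from the vertices that are not scale invariant. These segments are disjoint. Define $Z:\mathcal K_I\to L^2(K)$ by

$$
(ZF)_v(x)=\sum_{n\ge1}M_{v,n}\,(X^nF)_v^{\rm out}(x). \tag{4.2}
$$

Since $P$ is bounded on $\mathcal K_I$, the series converges in every Sobolev space on $K$, and

$$
\|ZF\|\le2\beta\|XF\|,\qquad (ZF)'=iZPF. \tag{4.3}
$$

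Fix a smooth $\chi_0:[0,\infty)\to[0,1]$, equal to $1$ near $0$ and supported in $[0,1/4]$. Put $\chi(x)=\chi_0(x/\ell)$, so that $\chi\equiv1$ if $\ell=\infty$. Define

$$
J=\Pi+\chi Z:\mathcal K_I\to L^2(\Gamma).
$$

By (4.3) and $\beta\le1/k_0$, we have $\|J\|\le1+\sqrt2$.

**Lemma 6.** The operator $J$ maps $\mathcal K_I$ into $\operatorname{dom}A$, and

$$
Q:=AJ-JP^2=-\chi''Z-2i\chi'ZP. \tag{4.4}
$$

In particular, $\|QF\|\le C\beta k_0\ell^{-1}\|XF\|$, and $Q=0$ on a star.

*Proof.* The function $\psi=JF$ lies in $\bigoplus H^2$. The functional $\Lambda$ is bounded on $\mathcal K_I$, and each $X^nF$ satisfies the vertex condition of $P$. Hence (4.1) gives

$$
\langle\nu,F^{\rm out}_v(0)+(ZF)_v(0)\rangle=\Lambda(r(P)F),
$$

where $(ZF)_v=0$ at a scale-invariant vertex. Near $v$ we have

$$
\psi_v'=-i(PF)_v^{\rm in}+i\big((PF)_v^{\rm out}+(ZPF)_v\big).
$$

Therefore

$$
\langle\nu,\psi_v(0)\rangle=\Lambda\big((1+r(P))F\big),\qquad \langle\nu,\psi_v'(0)\rangle=\Lambda\big(iP(r(P)-1)F\big).
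$$

For finite $\lambda$, the identity $ik(r(k)-1)=\lambda(1+r(k))$ gives (2.1). For $\lambda=\infty$, we have $1+r=0$. Thus $\psi\in\operatorname{dom}A$.

On each edge, $-(\Pi F)''=\Pi P^2F$. Leibniz's rule and (4.3) then give (4.4). The bound follows from $|\chi^{(j)}|\le C\ell^{-j}$ for $j=1,2$, together with $\ell^{-1}\le k_0$. ∎

### Proof of Theorem 1(b)

For $F\in\mathcal K_I$,

$$
\frac d{d\tau}\,e^{i\tau A}JF_\tau=ie^{i\tau A}QF_\tau .
$$

The norm $\|XF_\tau\|$ is constant. Integrating, and using (4.3) at times $0$ and $\tau$, we obtain

$$
\|e^{-i\tau A}\Pi F-\Pi F_\tau\|\le C\beta\Big(1+\frac{k_0|\tau|}\ell\Big)\|XF\|. \tag{4.5}
$$

Take $F=1_I(P)Vg$, and use (3.1), (3.2) and $2k_0\tau=pt/m$. ∎

## 5. The estimate uniform in time

A small part of the packet may stay trapped for a very long time, so we cannot simply integrate $\|QF_\tau\|$ over $\mathbb R$. Instead we bound the total time spent at a point, in the mean-square sense. Put

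$$
Y(E)=1+\frac{|E-k_0^2|}{k_0\mu}.
$$

**Lemma 7.** Let $M$ be $A$ or $P^2$. Suppose that the spectral measure of $f$ for $M$ has a compactly supported density $h_f$. Then at every point $x$ of an edge, respectively of a bond,

$$
\int_{\mathbb R}|(e^{-i\tau M}f)(x)|^2\,d\tau\le C\mu\,\|Y^2h_f\|_\infty .
$$

*Proof.* Since $\ell\ge1/\mu$, the point $x$ is an endpoint of a segment of length $1/2\mu$ inside its edge or bond. Parametrize this segment by $y\in[0,1/2\mu]$, with $x$ at $0$. Let

$$
\eta(y)=k_0^{-1}\sin(k_0y)(1-2\mu y)^2 .
$$

For $\psi\in\operatorname{dom}M$, two integrations by parts give

$$
\psi(x)=\int\eta\,(\psi''+k_0^2\psi)\,dy-\int(\eta''+k_0^2\eta)\,\psi\,dy .
$$

We have $|\eta|\le1/k_0$ and $|\eta''+k_0^2\eta|\le10\mu$. Hence $|\psi(x)|\le C\sqrt\mu\,\|Y(M)\psi\|$. By the Riesz theorem, $\psi(x)=\langle\phi,Y(M)\psi\rangle$ for some $\phi$ with $\|\phi\|^2\le C\mu$.

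The remaining step is Rosenblum's [11]. The function $\tau\mapsto\langle\phi,e^{-i\tau M}Y(M)f\rangle$ is the Fourier transform of a density whose squared modulus is at most $h_\phi Y^2h_f$. Here $h_\phi$ is the density of the absolutely continuous part of the spectral measure of $\phi$. Since $\int h_\phi\le\|\phi\|^2$, Plancherel's theorem proves the claim. ∎

We use **Pearson's theorem** ([13]; [14, Theorem XI.7]) in the following form. Let $A$ and $B$ be self-adjoint, possibly on different Hilbert spaces. Let $J$ be bounded and map $\operatorname{dom}B$ into $\operatorname{dom}A$, and suppose that $AJ-JB$ is trace class. Then $e^{i\tau A}Je^{-i\tau B}$ converges strongly, as $\tau\to\pm\infty$, on the absolutely continuous subspace of $B$.

**Proposition 8.** Let $N<\infty$. Suppose that $F\in\mathcal K_I$ has spectral measure for $P$ bounded by $|\hat g(k)|^2dk$. Then

$$
\sup_{\tau\in\mathbb R}\|e^{-i\tau A}\Pi F-\Pi F_\tau\|\le C\varepsilon_* .
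$$

*Proof.* We have $\|XF\|\le\mu$. If $\ell=\infty$ or $N=0$, the claim follows from (4.5). Assume from now on that $\ell<\infty$ and $N\ge1$. Then $K$ consists of $N$ intervals of length $\ell/2$.

*Step 1: an exact solution for comparison.* By (4.3) and (4.4), $Q$ maps $\mathcal K_I$ boundedly into $H^2(K)$. The embedding $H^2(K)\to L^2(K)$ is trace class, so $Q$ is trace class. By Pearson's theorem,

$$
W=\operatorname*{s-lim}_{\tau\to-\infty}e^{i\tau A}Je^{-i\tau P^2}
$$

exists on the absolutely continuous subspace of $P^2|_{\mathcal K_I}$, which contains $F$. The operator $W$ intertwines $P^2$ and $A$, and $\|W\|\le\|J\|$. Hence the spectral measure of $WF$ for $A$ is at most $\|J\|^2$ times that of $F$ for $P^2$. In particular, $WF\in\operatorname{dom}A$.

Put $w(\tau)=e^{-i\tau A}WF-JF_\tau$. Then

$$
i\dot w=Aw+QF_\tau,\qquad \|w(\tau)\|\to0\quad(\tau\to-\infty).
$$

Let $\|\cdot\|_*$ denote the norm of $L^2(\mathbb R_\tau\times K)$, including both directions for functions on bonds. Since $A$ is self-adjoint and $QF_\tau$ is supported in $K$, integrating the derivative of $\|w\|^2$ gives

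$$
\sup_\tau\|w(\tau)\|^2\le2\,\|w\|_*\,\|QF_\tau\|_* . \tag{5.1}
$$

*Step 2: space-time bounds.* For $k\in I$, the spectral density of $F$ for $P^2$ at $E=k^2$ is at most $|\hat g(k)|^2/k_0$. Also $Y(k^2)\le1+\frac52|k-k_0|/\mu$. Consequently

$$
Y(k^2)^2|\hat g(k)|^2\le C/\mu,\qquad Y(k^2)^2|k-k_0|^2|\hat g(k)|^2\le C\mu .
$$

Put $L=(N\ell/k_0)^{1/2}$. Apply Lemma 7 and integrate over $x\in K$. The first of the two inequalities gives

$$
\|F_\tau\|_*+\|e^{-i\tau A}WF\|_*\le CL .
$$

The second, together with $|k-k_0|\le k_0/2$, gives

$$
\|X^nP^jF_\tau\|_*\le C(k_0/2)^{n-1}\mu\,k_0^j\,L\qquad(n\ge1,\ j=0,1).
$$

Summing (4.2) with the bound in (4.1), we get $\|ZP^jF_\tau\|_*\le C\varepsilon k_0^jL$. Since $\varepsilon\le1/4$, it follows that

$$
\|w\|_*\le CL,\qquad \|QF_\tau\|_*\le C\varepsilon k_0L/\ell .
$$

*Step 3: conclusion.* By (5.1),

$$
\sup_\tau\|w(\tau)\|^2\le C\varepsilon k_0L^2/\ell=CN\varepsilon .
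$$

Moreover, $e^{-i\tau A}JF-JF_\tau=w(\tau)-e^{-i\tau A}w(0)$. By (4.3), replacing $J$ by $\Pi$ in this expression costs at most $4\varepsilon\le4\sqrt{N\varepsilon}$. ∎

When $\xi$ lies on a lead, Proposition 8 applies to $F=1_I(P)Vg$. Together with (3.1) and (3.2), this proves (2.5).

## 6. Wave and scattering operators

We now prove the rest of Theorem 2. Let $\Gamma$ have finitely many edges.

**Existence.** The resolvent of $A$ differs by a finite-rank operator from that of the Laplacian with Dirichlet conditions at every edge end. The absolutely continuous part of the latter is $A_0$. The Kuroda–Birman theorem [14, Theorem XI.9] states that the wave operators exist when the resolvent difference is trace class. So $\Omega^\pm$ exist, and they are isometries.

For compactly supported $G\in\mathcal K_0$, the function $T(-s)T_0(s)G$ is constant for large $s$, and also for large $-s$. Hence $\Omega_{\rm cl}^\pm$ exist. They are isometries and intertwine $P_0$ and $P$. Let $1_+$ and $1_-$ denote restriction to the outgoing and the incoming bonds of the leads, respectively. Then $\Omega^\pm_{\rm cl}1_\pm=1_\pm$.

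**Classical completeness.** We claim that

$$
\Omega^-_{\rm cl}=\Omega^+_{\rm cl}\mathsf S_{\rm cl}. \tag{6.1}
$$

Let $F=\Omega_{\rm cl}^-G$ with $G\in\operatorname{dom}P_0$. The spectral measure of $F$ is absolutely continuous, so $T(s)F\to0$ weakly. This family is bounded in $H^1$, so it tends to zero in norm on the finite bonds. Also $1_-T(s)F\to0$ as $s\to+\infty$. Hence

$$
F=\lim_{s\to+\infty}T(-s)1_+T(s)F=\lim_{s\to+\infty}\Omega_{\rm cl}^+T_0(-s)1_+T(s)F .
$$

The range of $\Omega^+_{\rm cl}$ is closed, so it contains the range of $\Omega^-_{\rm cl}$. This proves (6.1). In particular, $\mathsf S_{\rm cl}$ is an isometry commuting with $T_0$.

**Comparison.** Unfolding each lead identifies $P_0$ with a direct sum of copies of $D$, and $1_\pm$ with $1_{\{\pm s>0\}}$. Let $G\in\operatorname{Ran}1_{(0,\infty)}(P_0)$. By (3.3), as $\tau\to\pm\infty$,

$$
\|e^{-i\tau P_0^2}G-e^{-i\tau P^2}\Omega_{\rm cl}^\pm G\|=\|(1-\Omega_{\rm cl}^\pm)e^{-i\tau P_0^2}G\|\le2\|1_\mp e^{-i\tau P_0^2}G\|\to0 .
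$$

Theorem 1(a) gives $e^{-i\tau A_0}\Pi=\Pi e^{-i\tau P_0^2}$. Therefore

$$
\Omega^\pm\Pi G=\lim_{\tau\to\pm\infty}e^{i\tau A}\,\Pi\,e^{-i\tau P^2}\,\Omega^\pm_{\rm cl}G. \tag{6.2}
$$

Suppose that $G$ has spectral measure $1_I|\hat g|^2dk$. Then so does $\Omega_{\rm cl}^\pm G$, and Proposition 8 with (6.2) gives

$$
\|\Omega^\pm\Pi G-\Pi\Omega_{\rm cl}^\pm G\|\le C\varepsilon_* .
$$

This estimate also applies to $\mathsf S_{\rm cl}G$ in place of $G$. Using $(\Omega^+)^*\Omega^+=1$ and (6.1), we obtain

$$
\|\mathsf S\Pi G-\Pi\mathsf S_{\rm cl}G\|\le\|\Omega^-\Pi G-\Omega^+\Pi\mathsf S_{\rm cl}G\|\le C\varepsilon_* . \tag{6.3}
$$

Take $G=1_I(P_0)F^0$. Since $\|F^0-G\|\le C\rho$, this proves (2.6).

If $N=0$, use Theorem 1(a) in place of Proposition 8. The differences then vanish for $G=1_{(0,\infty)}(P_0)F^0$. The remaining part of $F^0$ contributes at most

$$
2\sqrt2\,\|1_{\{k<0\}}\hat g\|\le2e^{-\sigma_0^2p^2/\hbar}.
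$$

This completes the proof of Theorem 2. ∎

## 7. Sharpness

Throughout this section, $F=1_I(P)Vg$.

### Proof of Theorem 3(a)

On the star,

$$
(Vf)^{\rm in}(x)=f(q-x)\,\mathbf e_1,\qquad (Vf)^{\rm out}(x)=f(q+x)\,S(k_0)\mathbf e_1 . \tag{7.1}
$$

Since $Q=0$ and $\chi=1$,

$$
e^{-i\tau A}\Pi F-\Pi F_\tau=ZF_\tau-e^{-i\tau A}ZF. \tag{7.2}
$$

In the series for $ZF_\tau$, the terms with $n\ge2$ have total norm at most $2\beta k_0^{-1}\|X^2F\|\le C\varepsilon\mu/k_0$. The term $n=1$ is

$$
S'(k_0)\mathbf e_1\,\big[(D-k_0)1_I(D)g^t\big](q+x).
$$

Removing $1_I(D)$ costs at most $2\beta k_0^{-1}\|(D-k_0)^2g\|\le C\varepsilon\mu/k_0$. Thus

$$
\|ZF_\tau\|=|S'(k_0)\mathbf e_1|\,\|(D-k_0)g^t\|_{L^2(q,\infty)}+O(\varepsilon\mu/k_0).
$$

At $t=0$ we have $(D-k_0)g=2i\mu^2sg$. Its norm on $(q,\infty)$ is at most $2\mu^2\|s^2g\|/q\le C/q$. So $\|ZF\|=O(R)$, and (7.2) and (3.1) give the first formula.

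The norm $\|(D-k_0)g^t\|_{L^2(q,\infty)}$ never exceeds $\mu$. By (3.3), as $t\to+\infty$ it tends to

$$
\|1_{\{k>0\}}(k-k_0)\hat g\|=\mu+O(\mu^2/k_0).
$$

This gives the second formula. ∎

### Proof of Theorem 3(b)

Write $r_\lambda=e^{i\vartheta}$, where $\vartheta(k)=-2\arctan(\lambda/k)$. On $I$,

$$
\tfrac49\beta\le\vartheta'\le4\beta\le1 .
$$

Unfold the two bonds to $y\in(-1,1)$. The normalized eigenfunctions of $P$ are $\Phi_j=e^{ik_jy}/\sqrt2$, where $2k_j+\vartheta(k_0)=2\pi j$. They satisfy $\Pi\Phi_j=\sqrt2\cos(k_jx)$.

If $\xi$ has coordinate $y_0$, then $\langle\Phi_j,Vf\rangle=\sqrt\pi\,e^{-ik_jy_0}\hat f(k_j)$. This is immediate for $f$ supported near $0$, and follows in general from Lemma 5 by translation. Hence

$$
F=\sum_{k_j\in I}c_j\Phi_j,\qquad |c_j|^2=\pi|\hat g(k_j)|^2 .
$$

For $k_j\in I$, the equation $2\kappa+\vartheta(\kappa)=2\pi j$ has a unique solution $\kappa_j$ between $k_0$ and $k_j$. It satisfies $\kappa_j\tan\kappa_j=\lambda$. So the functions $\sqrt2\cos(\kappa_jx)$ are orthogonal eigenfunctions of $A$, and their squared norms are at least $1/2$. By the mean value theorem, for some $k_j^*\in I$,

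$$
|\kappa_j-k_j|=\frac{\vartheta'(k_j^*)}{2+\vartheta'(k_j^*)}\,|k_j-k_0|\asymp\beta|k_j-k_0|,\qquad |\kappa_j-k_j|\le1 .
$$

Suppose $|b_j|=|c_j|$. Expand $e^{i(\kappa_j-k_j)y}$ in a power series and use the orthogonality of the $\Phi_j$. With (3.1), this gives

$$
\Big\|\sum_jb_j(e^{i\kappa_jy}-e^{ik_jy})\Big\|_{L^2(-1,1)}\le\sum_{n\ge1}\frac{\sqrt2}{n!}\Big(\sum_j|c_j|^2|\kappa_j-k_j|^{2n}\Big)^{1/2}\le C\varepsilon .
$$

We may therefore replace $\cos(k_jx)$ by $\cos(\kappa_jx)$ in both $\Pi F$ and $\Pi F_\tau$, at a cost $C\varepsilon$. It follows that

$$
\mathcal E(t)\ge\Big(\frac12\sum_j|c_j|^2\,\big|e^{-i\tau\kappa_j^2}-e^{-i\tau k_j^2}\big|^2\Big)^{1/2}-C(\varepsilon+\rho).
$$

At least $\mu/2\pi$ indices satisfy $\mu\le k_j-k_0\le2\mu$. For each of them, $|c_j|^2\ge c/\mu$ and $|\tau|\,|\kappa_j^2-k_j^2|\asymp\varepsilon p|t|/m$. If $\varepsilon p|t|/m$ is small enough, these phase differences are at most $\pi$. The inequality $|e^{i\phi}-1|\ge2|\phi|/\pi$ then proves the claim. ∎

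### Proof of Theorem 3(c)

Put $b=1-\varepsilon$ and $\theta=\sqrt{1-b^2}$. At the junction, with the lead listed first, take

$$
S_v=\begin{pmatrix}-b&\theta\\ \theta&b\end{pmatrix}.
$$

This matrix is Hermitian and unitary, so it defines a scale-invariant condition. Thus $N=\ell=1$.

*Step 1: the two scattering operators.* Consider the stationary solution for $A$ that equals $e^{-ikx}+\Sigma(k)e^{ikx}$ on the lead. A round trip in the interval multiplies an amplitude by $z=r_\lambda(k)e^{2ik}$. Hence

$$
\Sigma(k)=-b+\frac{\theta^2z}{1-bz}=\frac{z-b}{1-bz}.
$$

The coefficient $\Sigma_{\rm cl}$ for $P$ is given by the same formula with $z_0=r_\lambda(k_0)e^{2ik}$ in place of $z$.

For $f\in L^2(0,\infty)$, let $Uf\in\mathcal K_0$ have incoming and outgoing components

$$
(2\pi)^{-1/2}\int_0^\infty f(k)\,\big(e^{-ikx},\,-e^{ikx}\big)\,dk .
$$

Both $U$ and $\Pi U$ are isometries, the latter being a sine transform.

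For $f\in C_c^\infty(0,\infty)$, superpose the stationary solutions with weight $(2\pi)^{-1/2}f(k)e^{-i\tau k^2}$. The result solves the Schrödinger equation. On the finite edge it tends to zero as $|\tau|\to\infty$, by the Riemann–Lebesgue lemma. By (3.3), it is asymptotic to the Dirichlet evolution of $\Pi Uf$ as $\tau\to-\infty$, and to that of $-\Pi U(\Sigma f)$ as $\tau\to+\infty$. The same argument applies to $P$, with $e^{-isk}$ in place of $e^{-i\tau k^2}$. By density,

$$
\mathsf S\Pi Uf=-\Pi U(\Sigma f),\qquad \mathsf S_{\rm cl}Uf=-U(\Sigma_{\rm cl}f).
$$

Let $G=1_I(P_0)F^0$. Then $G=U(1_Ie^{ikq}\hat g)$, where $q$ is the distance from $\xi$ to the junction. Therefore

$$
\|\mathsf S\Pi G-\Pi\mathsf S_{\rm cl}G\|^2=\int_I|\Sigma-\Sigma_{\rm cl}|^2\,|\hat g|^2\,dk . \tag{7.3}
$$

*Step 2: the resonances.* For $\mu\le k-k_0\le2\mu$,

$$
|z-z_0|=\frac{2\lambda|k-k_0|}{|k+i\lambda|\,|k_0+i\lambda|}\in\big[\tfrac23\varepsilon,\,2\varepsilon\big].
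$$

If moreover $|1-z_0|\le\varepsilon$, then $|1-bz_0|\le2\varepsilon$ and $|1-bz|\le4\varepsilon$. Since $1-b^2\ge\varepsilon$,

$$
|\Sigma-\Sigma_{\rm cl}|=\frac{(1-b^2)\,|z-z_0|}{|1-bz|\,|1-bz_0|}\ge\frac1{12}.
$$

In every interval of length $\pi$, the condition $|1-z_0|\le\varepsilon$ holds on a set of measure at least $\varepsilon$. So it holds on a subset of $[k_0+\mu,k_0+2\mu]\subset I$ of measure at least $\varepsilon\mu/2\pi$. On this subset $|\hat g|^2\ge c/\mu$. Hence (7.3) is at least $c\varepsilon$. As $\|F^0-G\|\le C\rho$, this proves the bound for the scattering operator.

*Step 3: the dynamics.* Since $\xi$ is incoming, $V=\Omega^-_{\rm cl}V_\xi^0$. Indeed, both sides agree on functions supported near $0$ and intertwine translations with $T$. Thus

$$
F=\Omega_{\rm cl}^-G=\Omega_{\rm cl}^+\mathsf S_{\rm cl}G .
$$

By (6.2), the limits of $e^{i\tau A}\Pi F_\tau$ at $-\infty$ and $+\infty$ are $\Omega^-\Pi G$ and $\Omega^+\Pi\mathsf S_{\rm cl}G$. Both lie within $\sup_t\mathcal E(t)+C\rho$ of $\Psi_{\sigma_0,\xi}$. By Step 2 and the first inequality in (6.3), they are at least $c\sqrt\varepsilon$ apart. This proves the bound for $\sup_t\mathcal E(t)$. ∎

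### Proof of Corollary 4

(i) The equality follows from Theorem 1(a) and unitarity. By (7.1), or its analogue for outgoing $\xi$,

$$
\|\Psi_{\sigma_0,\xi}-\tilde\psi_\xi\|=\|g\|_{L^2(q,\infty)}\le2^{-1/2}e^{-\mu^2q^2}.
$$

The triangle inequality gives the stated bound.

(ii) Regard the line as a star with two leads, and use the basis $(1,\pm1)/\sqrt2$.

- The $\delta$ condition requires $\psi$ to be continuous, with $\psi'(0^+)-\psi'(0^-)=2m\alpha\hbar^{-2}\psi(0)$. Its parameters are $(m\alpha/\hbar^2,\infty)$, so $\beta\sim2\hbar^2/(m|\alpha|)$.
- The $\delta'$ condition requires $\psi'$ to be continuous, with $\psi(0^+)-\psi(0^-)=2m\alpha\hbar^{-2}\psi'(0)$. Its parameters are $(0,\hbar^2/(m\alpha))$, so $\beta\sim2\hbar^4/(m|\alpha|p^2)$.

In both cases $|S'(k_0)\mathbf e_1|=\beta/\sqrt2$ and $R=o(\varepsilon)$. Theorem 3(a) gives the stated asymptotics. ∎
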